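\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
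\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Orbifold combs and the six-sphere]{Orbifold combs and the Hodge numbers of the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every positive integer is the Hodge number $h^{0,1}$ of a complex structure on $S^6$, which is the largest possible range. The examples are fibered by two-tori. We prove that their Kuranishi spaces are smooth, find the exact dimensions, and compute the remaining Hodge numbers. We also realize almost every splitting type of the first direct image of the structure sheaf.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f_0:X_0\to\PP^1$ be one of the torus fibrations of Alp\"oge--Claude \cite{AC}, for which Engel's account \cite{Engel} is a convenient reference. The threefold $X_0$ is diffeomorphic to $S^6$. Two fibers of $f_0$ are bielliptic surfaces taken with multiplicities $3$ and $4$, one is a hexagonal Mumford degeneration, and the rest are complex two-tori. Further complex structures on $S^6$ appear in \cite{Via,LR,ViaLog,K3}.

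Every complex structure on $S^6$ satisfies
\begin{align}\label{gray}
 h^{0,3}=0,\qquad h^{0,1}=h^{0,2}+1\geq1;
\end{align}
see \cite{Gray,Angella}. The threefold $X_0$ has $h^{0,1}=1$. Viaclovsky \cite[Theorem~1.1]{Combs} attached $m\geq12$ twistor conics to the period map of $f_0$ and smoothed the resulting comb. He obtained complex structures $X_m$ on $S^6$ with
\[
 h^{0,1}(X_m)=2m+1,\qquad \dim\Def(X_m)\geq8m-8,
\]
where $\Def$ denotes the Kuranishi germ. This misses all even values of $h^{0,1}$ and the odd values from $3$ to $23$, and it leaves the Kuranishi germ undetermined.

In this paper we close both gaps. We say that a fibration has \emph{type $(3,4,\infty)$} if it is smoothly equivalent to $f_0$ over $\PP^1$ and has local models of the same kinds, whose moduli may differ from those of $f_0$; see Definition~\ref{d:type}.

\begin{theorem}\label{t:main}
For every integer $q\geq1$ there is a holomorphic fibration $f:X\to\PP^1$ with the following properties.
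\begin{enumerate}[label=\textup{(\roman*)}]
\item It has type $(3,4,\infty)$. In particular, $X$ is diffeomorphic to $S^6$.
\item The algebraic reduction of $X$ is $f$, and $\kappa(X)=-\infty$.
\item $h^{0,1}(X)=q$, $h^{0,2}(X)=q-1$ and $h^{0,3}(X)=0$.
\item The germ $\Def(X)$ is smooth. If $q$ is odd, its dimension is $4q-3$. If $q$ is even, its dimension can be prescribed to be either $4q-2$ or $4q-4$.
\end{enumerate}
\end{theorem}

Thus \eqref{gray} is the only restriction on the numbers $h^{0,j}$ of a complex six-sphere. The next theorem applies to every fibration of this type, including Viaclovsky's. It answers Question~(1) of \cite[Section~10]{Combs}, and gives a formula for the Hodge diamond asked for in Question~(2).

\begin{theorem}\label{t:all}
Let $f:X\to\PP^1$ have type $(3,4,\infty)$, and put $q=h^{0,1}(X)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The germ $\Def(X)$ is smooth of dimension $4q-4$, $4q-3$ or $4q-2$, and every small deformation of $X$ carries a fibration of type $(3,4,\infty)$. For the manifolds of \cite{Combs},
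\[
 h^1(X_m,\Theta_{X_m})=\dim\Def(X_m)=8m+1.
\]
\item With the integer $k\geq0$ defined by \eqref{defk},
\[
 h^{1,0}=h^{2,0}=0,\qquad h^{1,1}=2q-1+k,\qquad h^{1,2}=2q-2+k.
\]
\end{enumerate}
For every $q\geq2$, the examples in Theorem~\ref{t:main} can be chosen with $k=0$, and also with $k=1$.
\end{theorem}

All other Hodge numbers follow from \eqref{gray} and Serre duality. For $X_0$ itself we find $k=1$, in agreement with the values $h^{1,1}=2$ and $h^{1,2}=1$ of Katzarkov, Lee, Lupercio, Meersseman and Verjovsky \cite[Theorem~A]{KLLMV}.

A finer invariant than $q$ is the splitting type
\[
 R^1f_*\cO_X=\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(b),\qquad a\leq b.
\]
By \cite[Proposition~3.2]{Combs}, $a+b=q-2$, and either $a\geq0$ or $(a,b)=(-1,0)$. Question~(4) of that paper asks which pairs occur.

\begin{theorem}\label{t:split}
The following hold for fibrations of type $(3,4,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
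\item The pairs $(b,b)$ and $(b-1,b)$ occur for all $b\geq0$. So does every pair $a\leq b$ with $a\geq4\sqrt{b-a}+7$.
\item For each $a$, only finitely many $b$ occur.
\end{enumerate}
\end{theorem}

So for a given $q$, all but $O(\sqrt q)$ of the roughly $q/2$ candidate pairs are realized. On the other hand, infinitely many candidate pairs are not realized by any fibration of this type. Blowing up a point gives the following.

\begin{corollary}\label{cpthree}
Every integer $q\geq0$ is the Hodge number $h^{0,1}$ of a complex structure on the smooth manifold $\PP^3$. For $q\geq1$ the structure can be chosen with smooth Kuranishi germ, of dimension $4q$ for odd $q$ and $4q+1$ for even $q$.
\end{corollary}

\subsection{Outline}
The idea of changing the periods of $f_0$ by twistor conics, while keeping the smooth fibration, is Viaclovsky's. It combines comb smoothing \cite{Kollar,GHS} with the non-K\"ahler torus families of Blanchard \cite{Blanchard}, whose deformations were studied by Catanese \cite{Catanese}. Our main change is to work on the orbifold base, and to let the periods move at the critical values.

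In Section~\ref{s:periods} we show that the cohomology bundle on this orbifold is rigid. In Section~\ref{s:combs} we deduce that any single tooth can be smoothed. A tooth may also be attached at an orbifold point, and this changes the parity of $h^{0,1}$. Section~\ref{s:glue} passes from periods to fibrations, following \cite[Sections~6--7]{Combs}.

Sections~\ref{s:def} and~\ref{s:hodge} compute the deformations and the Hodge numbers. They use logarithmic forms along the hexagonal fiber, as \cite{KLLMV} does for $X_0$. In Section~\ref{s:split} we build very unbalanced teeth from Wilmshurst's harmonic polynomials \cite{Wilmshurst} and prove Theorem~\ref{t:split}. The other statements are proved in Section~\ref{s:app}, and Section~\ref{s:questions} lists what remains open.

\section{Period bundles}\label{s:periods}

\subsection{The orbifold base}
Write $B=\PP^1$. Let $p_3,p_4,\infty$ be the critical values of $f_0$, where the fiber over $p_n$ has multiplicity $n$, and let $B'$ be their complement. Let $\cB$ be the orbifold with underlying curve $B$ and a chart $t=w^n$ at $p_n$. Near $p_n$, a vector bundle $V$ on $\cB$ is a $\ZZ/n$-equivariant bundle on the $w$-disk, and $V(p_n)$ means its fiber at $w=0$. The invariant sections form a bundle $\pi_*V$ on $B$. The functor $\pi_*$ is exact, and $H^j(\cB,V)=H^j(B,\pi_*V)$. We abbreviate this group to $H^j(V)$.

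The Picard group of $\cB$ is generated by the two divisors $\{w=0\}$, again written $p_3$ and $p_4$, with the relation $3p_3\sim4p_4$. It is therefore infinite cyclic, with generator $\cO(1)=\cO(p_3-p_4)$. We normalize degrees on $\cB$ by $\deg\cO(1)=1$, so that an ordinary point has degree $12$. Then
\begin{align}\label{push}
 \pi_*\cO(j)=\cO_B(\br j),\qquad \br j=\lfloor j/3\rfloor-\lceil j/4\rceil .
\end{align}
Note that $\br{j+12}=\br j+1$ and $\br j\geq(j-17)/12$. We obtain
\begin{align}\label{van}
 H^1(\cO(j))=0\ \text{ for } j\geq-6,\qquad
 H^0(\cO(j))=0\ \text{ for } j<0\text{ and } j=1,5.
\end{align}
The bundle $\Omega^1_\cB(\log\infty)$ has degree $-24+8+9+12$, so it is $\cO(5)$.

\subsection{The local fillings}\label{ss:local}
We recall the two models from \cite[Subsection~4.1 and Section~6]{Combs}.

\smallskip\noindent\emph{Case (i): the hexagonal filling.}
The cone over the standard $\ZZ^2$-periodic triangulation of $\RR^2$ defines a toric threefold over a disk $\Delta_t$. Its toric charts have $t=x_1x_2x_3$, and over $t\ne0$ it is $(\CC^*)^2\times\Delta_t^*$, with coordinates $(z_1,z_2,t)$. Given a holomorphic $2\times2$ matrix $H(t)$, let the $l$-th generator of $\ZZ^2$ act by multiplying $z_j$ by $t^{\delta_{jl}}\exp(2\pi iH_{jl}(t))$.

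\begin{proposition}[{\cite{Mumford,Engel}, \cite[proof of Proposition~6.1]{Combs}}]\label{hex}
Let $H(t,s)$ be holomorphic and bounded, where $s$ is an auxiliary parameter. After shrinking $\Delta_t$, the action is free and properly discontinuous, and the quotient is proper over the $(t,s)$-space. For each $s$, the central fiber is a reduced normal crossing divisor whose normalization is the del Pezzo surface $dP_6$. The images of the two standard characters of the deck group $\ZZ^2$ form a frame of the first direct image of the structure sheaf.
\end{proposition}

In \cite{Combs} the matrix $H(0,s)$ is independent of $s$. That assumption serves only to show that the central fiber does not vary; the proof of the statements above uses just a bound for $H$.

Put $\ell=(\log t)/2\pi i$. The fiber over $t\neq0$ is $\CC^2/(\ZZ^2+(\ell I+H)\ZZ^2)$. Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be the flat cohomology basis dual to these four periods, so that the $\beta_j$ are the two characters just mentioned. The sections $\hat\alpha_j=\alpha_j+\ell\beta_j$ and $\beta_j$ are single-valued, and
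\begin{align}\label{hodgeframe}
 \Bigl[\frac{dz_j}{2\pi iz_j}\Bigr]=\hat\alpha_j+\sum_lH_{jl}(t)\beta_l .
\end{align}

\smallskip\noindent\emph{Case (ii): the cyclic fillings.}
A cyclic filling of order $n$ is the quotient of a smooth family of two-tori over $\Delta_w$ by a free action of $\ZZ/n$ covering $w\mapsto\zeta w$, where $\zeta=\exp(2\pi i/n)$. After a holomorphic change of origin, the generator acts in flat real coordinates by
\begin{align}\label{affine}
 (w,x)\longmapsto(\zeta w,Tx+v/n),
\end{align}
where $T$ is an automorphism of the lattice and $v$ is a $T$-invariant lattice vector \cite[Subsection~6.2]{Combs}. For $f_0$, the induced action $\rho$ on the first cohomology of the fibers has eigenvalues $1,1,\zeta,\zeta^{-1}$.

\begin{definition}\label{d:type}
A holomorphic map $f:X\to B$ has \emph{type $(3,4,\infty)$} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a diffeomorphism $\Phi:X_0\to X$ with $f\circ\Phi=f_0$;
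\item the fibers over $B'$ are complex tori;
\item $f$ is a hexagonal filling near $\infty$, and a cyclic filling of order $n$ near $p_n$.
\end{enumerate}
\end{definition}

The fibrations $X_m\to B$ have this type by \cite[Propositions~6.1, 6.2 and~7.3]{Combs}.

\subsection{Periods}
The groups $H^1(X_{0,x},\CC)$, $x\in B'$, form a flat bundle. We extend it to a bundle $\cH$ on $\cB$, using flat frames on the two $w$-disks and the frame $\hat\alpha_j,\beta_j$ at $\infty$. The latter gives Deligne's canonical extension, so $\cH$ depends only on the local system. The connection $\nabla$ has a logarithmic pole at $\infty$ and is holomorphic elsewhere on $\cB$. The orientation class trivializes $\det\cH$.

Away from $\infty$, the real cohomology is a real subbundle $\cR\subset\cH$ of rank four. Near $\infty$ it is spanned over $\RR$ by
\begin{align}\label{realframe}
 \beta_j,\qquad (\im\ell)^{-1}\hat\alpha_j-i\beta_j\qquad(j=1,2).
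\end{align}
Since $\im\ell=-(\log|t|)/2\pi$ tends to infinity, $\cR$ extends to a \emph{continuous} real subbundle over all of $\cB$, with $\cR(\infty)=\Span_\CC\{\beta_1,\beta_2\}$.

\begin{definition}
A complex two-plane $W\subset\cH(x)$ is \emph{admissible} if $W\cap\cR(x)=0$. A holomorphic rank-two subbundle $\cF\subset\cH$ is \emph{admissible} if all its fibers are. We then write $E=\cH/\cF$ and $e=\deg E$.
\end{definition}

Admissibility is an open condition in the Grassmannian bundle over $\cB$. For $x\ne\infty$ it says that $W\cap\overline W=0$. At $\infty$ it says that $\cF$ has a frame given by the right side of \eqref{hodgeframe}, for some $H$. Hence the Hodge planes of a fibration of type $(3,4,\infty)$, transported by $\Phi$, form an admissible subbundle. We call it the \emph{period bundle}, and write $\cF_0$ and $E_0$ in the case of $f_0$.

For admissible $\cF$, the projection $\cR\to E$ is an isomorphism of real bundles. It is complex linear at $\infty$, so all admissible subbundles induce the same orientation of $\cR$. The connection induces the Kodaira--Spencer map of the family of tori,
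\[
 \theta:\cF\longrightarrow E\otimes\Omega^1_\cB(\log\infty)=E(5).
\]

\begin{lemma}\label{theta}
For every admissible $\cF$, the map $\theta$ is generically an isomorphism.
\end{lemma}
\begin{proof}
Near $\infty$, use the frame \eqref{hodgeframe} of $\cF$ and the frame $\beta_l\,dt/(2\pi it)$ of $E(5)$. The matrix of $\theta$ is $I+2\pi i\,tH'(t)$, which is invertible at $t=0$.
\end{proof}

\subsection{The initial bundles}\label{ss:initial}
We use three known facts about $f_0$.

First, by \cite[Subsection~9.1]{Combs}, integration over a monodromy-invariant circle is a surjection $\cF_0\to\cO$ on $\cB$. Its kernel has direct image $\cO_B(-1)$. The invariant sections of the kernel are generated by $w$ times a frame at $p_3$, and by $w^3$ times a frame at $p_4$. In our notation, the kernel is $\cO(1)$.

Second, there is a nonzero monodromy-invariant integral class $\psi$ of degree one \cite[Lemma~3.1]{Combs}. It is a nowhere-vanishing holomorphic section of $\cH$ with values in $\cR$. So for every admissible $\cF$ it gives an exact sequence
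\begin{align}\label{psi}
 0\longrightarrow\cO\xrightarrow{\ \psi\ }E\longrightarrow\cO(e)\longrightarrow0 .
\end{align}

Third, there is a monodromy-invariant integral class $\xi$ of degree two with $\xi^2=-12$ on the fibers. Indeed, in a suitable marking at $\infty$, the invariant class of \cite{Engel} recorded in \cite[Section~2]{ViaLog} is $\alpha_2\wedge\beta_2-6\,\alpha_1\wedge\beta_1$. It is an everywhere nondegenerate section of $\Lambda^2\cH$. This fact is needed only for the last sentence of Theorem~\ref{t:all}.

\begin{proposition}\label{rigid}
We have $\cF_0\simeq\cO(1)\oplus\cO$, $E_0\simeq\cO\oplus\cO(-1)$, and
\begin{align}\label{Hsplit}
 \cH\simeq\cO(1)\oplus\cO^{\oplus2}\oplus\cO(-1).
\end{align}
In particular, $H^1(\cH^*\otimes\cH)=0$. For every admissible $\cF$, we have $e\geq-1$, and $H^1$ vanishes for each of $E$, $E(5)$, $\cF^*$ and $\cF^*\otimes E$.
\end{proposition}
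\begin{proof}
Since $\det\cH$ is trivial, $\deg E_0=-1$. The first two facts give a filtration of $\cH$ with successive quotients $\cO(1),\cO,\cO,\cO(-1)$. All the extensions split by \eqref{van}. The four listed bundles are quotients of $\cH$, $\cH(5)$, $\cH^*$ and $\cH^*\otimes\cH$. These have no $H^1$ by \eqref{van}, and $H^1$ is right exact on a curve. Finally, $\cO(e)$ is a quotient of $\Lambda^2\cH$, whose summands have degree at least $-1$.
\end{proof}

\begin{lemma}\label{numbers}
Let $\cF$ be admissible, and put $q=h^0(E)$. Then $e$ is prime to $6$, and $q=2+\br e=h^0(E(5))$. Moreover,
\begin{align}\label{dim}
 h^0(\cF^*\otimes E)=\begin{cases}
 4q-3,&e\equiv\pm1\pmod{12},\\
 4q-2,&e\equiv5\pmod{12},\\
 4q-4,&e\equiv7\pmod{12}.\end{cases}
\end{align}
\end{lemma}
\begin{proof}
Since $\cH(p_n)=\cF(p_n)\oplus\overline{\cF(p_n)}$, the eigenvalues of $\rho$ on $\cF(p_n)$ are $1$ and one of $\zeta^{\pm1}$. Hence $e$ is prime to $6$, and both $E$ and $\cF^*$ have the same degree and stabilizer characters as $\cO\oplus\cO(e)$. Filtering by line bundles and using \eqref{push}, we see that the Euler characteristic of a bundle depends only on its rank, degree and stabilizer characters. By Proposition~\ref{rigid}, therefore,
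\[
 q=2+\br e,\qquad h^0(E(5))=1+\br{e+5},\qquad h^0(\cF^*\otimes E)=4+2\br e+\br{2e}.
\]
For $e=-1,1,5,7$, these three expressions equal $(1,1,1)$, $(1,1,1)$, $(1,1,2)$ and $(2,2,4)$, respectively. Adding $12$ to $e$ adds $(1,1,4)$.
\end{proof}

\section{Combs on the orbifold}\label{s:combs}

\subsection{Smoothing one tooth}
Let $Y\to\cB$ be one of the following bundles of homogeneous spaces:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the two-planes $W\subset\cH(x)$;
\item the flags $W\subset G\subset\cH(x)$ with $\dim W=2$ and $\dim G=3$;
\item the \emph{Lagrangian} two-planes, namely those with $\Lambda^2W\wedge\xi=0$.
\end{enumerate}
A point of $Y$ is admissible if its plane $W$ is. In cases (a) and (b) put $\fg=\cH^*\otimes\cH$. In case (c) let $\fg\simeq\operatorname{Sym}^2\cH$ be the subbundle of endomorphisms annihilating $\xi$. In each case the corresponding group acts transitively on the fibers of $Y$, and $H^1(\fg)=0$ by \eqref{Hsplit} and \eqref{van}.

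Fix a point $p\ne\infty$ whose stabilizer has order $n\in\{1,3,4\}$, and a chart $w$ centered at $p$. Trivialize $\cH$, and hence $Y$, on this chart by a flat frame. Sections over $\cB$ then satisfy $\sigma(\zeta w)=\rho\,\sigma(w)$. For $n=1$ we take $\zeta=1$ and $\rho=I$.

\begin{proposition}\label{tooth}
Let $\sigma$ be an admissible holomorphic section of $Y$. Let $c:\PP^1\to Y_p$ be a holomorphic map with admissible values and $c(0)=\sigma(p)$. Suppose that $j\geq1$ is an integer with
\begin{align}\label{equiv}
 \rho\,c(u)=c(\zeta^{-j}u)\quad\text{for all }u.
\end{align}
Then for all small $\eps\ne0$ there is an admissible holomorphic section $\sigma_\eps$ such that, for every line bundle $L$ on $Y$,
\begin{align}\label{degchange}
 \deg\sigma_\eps^*L=\deg\sigma^*L+\frac{12j}{n}\deg c^*L .
\end{align}
\end{proposition}
\begin{proof}
Put $y=\sigma(p)$. Choose a $\rho$-invariant complement $\mathfrak m\subset\fg(p)$ to the isotropy algebra of $y$. Then $x\mapsto\exp(x)y$ is an equivariant chart from a neighborhood of $0\in\mathfrak m$ to a neighborhood of $y$. For small $w$ and $u$ we can thus write
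\[
 \sigma(w)=A(w)y,\qquad A(w)=\exp\mu(w),\qquad c(u)=\exp(\nu(u))y,
\]
where $\mu$ and $\nu$ are holomorphic, take values in $\mathfrak m$, and vanish at $0$. Since $c(\PP^1)$ is compact, there is $r>0$ such that all points $A(w)c(u)$ with $|w|\leq2r$ and $u\in\PP^1$ are admissible. Cover $\cB$ by
\[
 U_0=\cB\setminus\{|w|\leq r\},\qquad U_1=\{|w|<2r\}.
\]
By \eqref{equiv}, $A(w)c(\eps w^{-j})$ is a holomorphic section of $Y$ over $U_1$. On $U_0\cap U_1$ it equals $\exp(x_\eps)\sigma$, where $x_\eps=A\,\nu(\eps w^{-j})A^{-1}$. This is a section of $\fg$ which tends uniformly to zero with $\eps$.

Let $\mathfrak b(U)$ be the Banach space of bounded holomorphic sections of $\fg$ over $U$. Near the origin, consider the holomorphic map
\[
 \mathfrak b(U_0)\oplus\mathfrak b(U_1)\longrightarrow\mathfrak b(U_0\cap U_1),\qquad
 (x_0,x_1)\longmapsto\log\bigl(\exp(-x_1)\exp(x_0)\bigr).
\]
Its derivative at the origin is $x_0-x_1$, with finite-dimensional kernel $H^0(\fg)$. The derivative is surjective. Indeed, since $H^1(\fg)=0$, any $x\in\mathfrak b(U_0\cap U_1)$ is a difference $x_0-x_1$ of holomorphic sections. Then $x_0=x+x_1$ is bounded near $|w|=r$, and $x_1=x_0-x$ is bounded near $|w|=2r$.

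By the implicit function theorem, $\exp(x_\eps)=\exp(-x_1)\exp(x_0)$, where $x_0$ and $x_1$ tend uniformly to zero with $\eps$. Hence
\begin{align}\label{glued}
 \sigma_\eps=\begin{cases}\exp(x_0)\,\sigma&\text{on }U_0,\\
 \exp(x_1)A(w)\,c(\eps w^{-j})&\text{on }U_1\end{cases}
\end{align}
is a global holomorphic section. In both lines, a transformation close to the identity is applied to a fixed compact set of admissible points. So $\sigma_\eps$ is admissible for small $\eps$.

Let $\chi(|w|)$ be a cutoff function equal to $1$ for $|w|\leq r$ and to $0$ near $|w|=2r$. Consider the continuous section equal to $A(w)c(\eps\chi w^{-j})$ on $U_1$ and to $\sigma$ elsewhere. It is uniformly close, and hence homotopic, to $\sigma_\eps$. The map $w\mapsto\eps\chi w^{-j}$, from the disk modulo its boundary to $\PP^1$, has degree $j$. The chart has degree $n$ and an ordinary point has degree $12$, so \eqref{degchange} follows.
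\end{proof}

\subsection{Twistor conics}\label{ss:conics}
Let $v_1,v_2$ be a basis of an admissible plane $W\subset\cH(p)$. The associated twistor conic (see \cite{BuskinIzadi} and \cite[Subsection~5.1]{Combs}) is
\begin{align}\label{conic}
 c(u)=\Span\{v_1+u\bar v_2,\ v_2-u\bar v_1\},\qquad c(\infty)=\overline W .
\end{align}
Its Pl\"ucker vector is
\begin{align}\label{plucker}
 \omega_c(u)=v_1\wedge v_2-u\varkappa+u^2\,\bar v_1\wedge\bar v_2,\qquad
 \varkappa=v_1\wedge\bar v_1+v_2\wedge\bar v_2 .
\end{align}
All its points are admissible, since $\omega_c\wedge\overline{\omega_c}=(1+|u|^2)^2\,v_1\wedge v_2\wedge\bar v_1\wedge\bar v_2$. Along $c$, the tautological bundle is $\cO_{\PP^1}(-1)^{\oplus2}$ and the quotient bundle is $\cO_{\PP^1}(1)^{\oplus2}$.

\begin{proposition}\label{exist}
For every $m\geq0$ there are admissible subbundles with $e=24m-1$, with $e=24m+7$, and with $e=24m+17$.
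\end{proposition}
\begin{proof}
Apply Proposition~\ref{tooth} in case (a), with $L$ the determinant of the quotient bundle. Attaching \eqref{conic} at an ordinary point, with $j=1$, increases $e$ by $24$. This can be repeated, and $\cF_0$ has $e=-1$. It remains to obtain $e=7$ and $e=17$.

At $p_n$, let $v_1$ and $v_2$ span the fibers of the summands $\cO$ and $\cO(1)$ of $\cF_0$. Then $\rho v_1=v_1$. The description of the invariant sections in Subsection~\ref{ss:initial} gives $\rho v_2=\zeta^jv_2$, where $j=1$ for $n=3$ and $j=3$ for $n=4$. Since $\rho$ is real,
\[
 \rho\,c(u)=\Span\{v_1+\zeta^{-j}u\bar v_2,\ \zeta^jv_2-u\bar v_1\}=c(\zeta^{-j}u).
\]
So the conic can be attached at $p_n$. By \eqref{degchange}, $e$ increases by $24j/n$, which is $8$ at $p_3$ and $18$ at $p_4$.
\end{proof}

\section{Global extension}\label{s:glue}
Let $\Lambda$ be the local system of first integral homology groups of $f_0$ over $B'$, and let $\mathscr M=\Lambda_\RR/\Lambda$ be the associated bundle of real tori. For admissible $\cF$, evaluation identifies $\mathscr M$ with the holomorphic family of tori $\mathscr T_\cF=\cF^*/\Lambda$. Its sheaf $\cT$ of holomorphic sections fits into
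\[
 0\longrightarrow\Lambda\longrightarrow\cO(\cF^*)\longrightarrow\cT\longrightarrow0 .
\]
An open set $U\subset B'$ is Stein and has the homotopy type of a graph. Hence
\begin{align}\label{stein}
 H^1(U,\cT)=0,\qquad H^0(U,\cT)\to H^1(U,\Lambda)\ \text{ is surjective}.
\end{align}
A family of tori over $U$ with periods $\cF$ is a torsor under $\mathscr T_\cF$. By \eqref{stein} it has a holomorphic section. The homotopy classes of its continuous sections form a torsor under $H^1(U,\Lambda)$, so each of them contains a holomorphic section.

Consequently, every fibration of type $(3,4,\infty)$ can be assembled as follows. Take small disks $\Delta_p$ about the critical values, let $B^\circ$ be the complement of smaller closed disks, and put $A_p=\Delta_p\cap B^\circ$. Take fillings $V_p\to\Delta_p$ with periods $\cF$, and holomorphic sections $s_p$ of $V_p$ over $A_p$. Then glue $\mathscr T_\cF|_{B^\circ}$ to $V_p$ by $x\mapsto s_p+x$.

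\begin{proposition}\label{realize}
Every admissible $\cF$ is the period bundle of a fibration of type $(3,4,\infty)$.
\end{proposition}
\begin{proof}
Let $V_p^0$ and $s_p^0$ be the data for $f_0$. We first construct a filling $V_p$ with periods $\cF$, and a diffeomorphism $V_p^0\to V_p$ over $\Delta_p$ which is a map of $\mathscr M$-torsors over $A_p$.

At $p_n$, the bundle $\cF$ defines a smooth family of complex tori over the whole $w$-disk. Its underlying family of real tori is the same as for $\cF_0$. Let $\ZZ/n$ act on it by the map \eqref{affine} belonging to $f_0$. The linear part is holomorphic because $\cF$ is equivariant, and $v/n$ is a holomorphic torsion section. The smooth action has not changed, so it is free. We take $V_{p_n}$ to be the quotient, and the diffeomorphism to be the identity. This step does not require $\cF(p_n)$ to be near $\cF_0(p_n)$.

At $\infty$, let $H_0$ and $H$ be the matrices of $\cF_0$ and $\cF$ in \eqref{hodgeframe}. Apply Proposition~\ref{hex} to $(1-s)H_0+sH$, $|s|<2$, and let $V_\infty$ be the member $s=1$. Over $t\ne0$, the origin $(z_1,z_2)=(1,1)$ identifies every member with $\mathscr M$. For real $s$, this gives a lift of $\partial/\partial s$ annihilating $t$. Near $t=0$ the toric charts give local lifts with the same property. Patch these by a partition of unity, keeping the first lift over $A_\infty$. By properness the flow exists for $0\leq s\leq1$, and it gives the required diffeomorphism.

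We may now regard $s_p^0$ as a smooth section of $V_p$ over $A_p$. Choose a holomorphic section $s_p$ homotopic to it, and assemble $X$ from these data. The section $s_p^0-s_p$ of $\mathscr M$ is null-homotopic, so it lifts to $\Lambda_\RR$ and can be cut off near $\partial\Delta_p$. After shrinking the $\Delta_p$ slightly, we obtain a smooth section $\tau$ of $\mathscr M$ over $B^\circ$ which equals $s_p^0-s_p$ over each $A_p$. Translation by $\tau$ and the maps $V_p^0\to V_p$ agree on the overlaps. Together they form a diffeomorphism $X_0\to X$ over $B$.
\end{proof}

\begin{lemma}\label{family}
Let $f:X\to B$ have type $(3,4,\infty)$ and period bundle $\cF$. There is a deformation $\mathscr X\to T$ of $X$ over a polydisc, with a holomorphic map $\mathscr X\to B$ extending $f$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item locally on $\mathscr X$, the map to $B\times T$ is the product of $f$ with the identity of $T$;
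\item every member has type $(3,4,\infty)$;
\item the derivative of the period bundles is an isomorphism $T_0T\to H^0(\cF^*\otimes E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use a cover $U_0,U_1$ as in Proposition~\ref{tooth}, and split $\cH\to E$ holomorphically near the closure of each set. Subbundles near $\cF$ are then pairs of graphs of small sections of $\cF^*\otimes E$ which agree on $U_0\cap U_1$. The linearization of this condition is the \v Cech differential, which is surjective since $H^1(\cF^*\otimes E)=0$. As before, the implicit function theorem applies. The solutions form a manifold $T$ with tangent space $H^0(\cF^*\otimes E)$. Shrink $T$ to a polydisc on which they are admissible.

The families $\mathscr T_\cF$ and $V_p$ vary holomorphically over $T$ and satisfy (i). At $\infty$ this is Proposition~\ref{hex}, and at $p_n$ we keep the action \eqref{affine} of $X$. The statements \eqref{stein} also hold on $A_p\times T$. So the family of fillings has a holomorphic section there whose restriction to $A_p\times\{0\}$ is homotopic to $s_p$. The difference from $s_p$ lifts to a section of $\cF^*$, which extends over $A_p\times T$ by Cartan's theorem~B. Thus $s_p$ itself extends, and gluing gives $\mathscr X$. By (i) and a partition of unity, vector fields on $T$ lift to vector fields tangent to the fibers of $\mathscr X\to B$. Their flows give the diffeomorphisms needed in (ii).
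\end{proof}

\section{Deformations}\label{s:def}
Let $f:X\to B$ have type $(3,4,\infty)$ and period bundle $\cF$. We write $\phi:X\to\cB$ for $f$ regarded as a map to the orbifold. Near $p_n$, pullbacks and direct images under $\phi$ are taken equivariantly on the covering family of tori. Then $R^j\phi_*\cO_X=\Lambda^jE$. This is standard for smooth families of tori. At $\infty$ it follows from Proposition~\ref{hex} for $j=1$. For $j=2$ we use \cite[Theorem~2.3]{Combs}, by which cup product $\Lambda^2R^1f_*\cO_X\to R^2f_*\cO_X$ is an isomorphism for every two-torus fibration of $S^6$ over $\PP^1$.

For a bundle $V$ on $\cB$, the Leray spectral sequence gives
\begin{align}\label{leray}
 0\to H^1(V\otimes\Lambda^{j-1}E)\to H^j(X,\phi^*V)\to H^0(V\otimes\Lambda^jE)\to0 .
\end{align}
Over $B'$, the last map is restriction to the fibers. In particular,
\begin{align}\label{irreg}
 R^1f_*\cO_X=\pi_*E,\qquad h^{0,1}(X)=h^0(E)=q .
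\end{align}

Let $D=f^{-1}(\infty)$, and let $\iota:\widetilde D\to X$ be the immersion of its normalization. Near $D$, the relative logarithmic one-forms have the frame $dz_j/z_j$, which corresponds to the frame \eqref{hodgeframe} of $\cF$. Elsewhere $\phi$ is a smooth family of tori. We therefore have dual exact sequences
\begin{gather}
 0\longrightarrow\phi^*\cO(5)\longrightarrow\Omega_X^1(\log D)\longrightarrow\phi^*\cF\longrightarrow0,\label{logforms}\\
 0\longrightarrow\phi^*\cF^*\longrightarrow\Theta_X(-\log D)\longrightarrow\phi^*\cO(-5)\longrightarrow0.\label{logfields}
\end{gather}
On a smooth fiber, their connecting maps are, up to sign, cup product with the Kodaira--Spencer class $\theta$. A vector field annihilating $x_1x_2x_3$ is logarithmic, so $\phi^*\cF^*$ is the sheaf of all vector fields killed by $df$. Taking determinants in \eqref{logforms} and using $\cO_X(D)=\phi^*\cO(12)$, we get
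\begin{align}\label{canonical}
 K_X\simeq\phi^*\cO(-7-e).
\end{align}

\begin{proposition}\label{kuranishi}
There is an isomorphism $H^1(X,\Theta_X)\simeq H^0(\cF^*\otimes E)$, and the family of Lemma~\ref{family} is the Kuranishi family of $X$.
\end{proposition}
\begin{proof}
We show that all three maps in
\begin{align}\label{chain}
 H^0(\cF^*\otimes E)\leftarrow H^1(X,\phi^*\cF^*)\to H^1(X,\Theta_X(-\log D))\to H^1(X,\Theta_X)
\end{align}
are isomorphisms. For the first, use \eqref{leray} and $H^1(\cF^*)=0$.

For the second, use \eqref{logfields}. By \eqref{van} and \eqref{leray},
\[
 H^0(X,\phi^*\cO(-5))=0,\qquad H^1(X,\phi^*\cO(-5))=H^0(E(-5)).
\]
It suffices to show that the connecting map from the latter group to $H^2(X,\phi^*\cF^*)$ is injective. Let $v$ be in its kernel. Restricting to the fiber over $x\in B'$, we find that $\theta(u)\wedge v(x)=0$ for every $u\in\cF(x)$. For general $x$ the map $\theta$ is onto by Lemma~\ref{theta}, so $v(x)=0$. Hence $v=0$.

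For the third, use the exact sequence
\[
 0\longrightarrow\Theta_X(-\log D)\longrightarrow\Theta_X\longrightarrow\iota_*N_\iota\longrightarrow0,
\]
where $N_\iota$ is the normal bundle of the immersion. By \eqref{canonical}, $K_X$ is trivial near $D$, so adjunction gives $N_\iota\simeq K_{\widetilde D}$. As $\widetilde D$ is a rational surface, this bundle has $H^0=H^1=0$.

By Lemma~\ref{family}(i), the Kodaira--Spencer cocycles of $\mathscr X\to T$ can be taken with values in $\phi^*\cF^*$. On a smooth fiber of $f$ they restrict to the Kodaira--Spencer classes of the induced deformation of that torus. Up to sign, these are the derivatives of its Hodge plane. So Lemma~\ref{family}(iii) and \eqref{chain} show that $T_0T\to H^1(X,\Theta_X)$ is bijective. Since $T$ is smooth, the family is complete by \cite{KS}, and hence semiuniversal.
\end{proof}

\section{Hodge numbers}\label{s:hodge}

\subsection{The Hodge diamond}
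For admissible $\cF$, define
\begin{align}\label{defk}
 \cK(\cF)=\ker\bigl(H^0(\cF\otimes E)\to H^0(\Lambda^2E\otimes\cO(5))\bigr),\qquad k=k(\cF)=\dim\cK(\cF),
\end{align}
where the map is induced by $u\otimes v\mapsto\theta(u)\wedge v$.

\begin{proposition}\label{diamond}
A fibration of type $(3,4,\infty)$ with period bundle $\cF$ has the Hodge numbers stated in Theorem~\ref{t:all}\textup{(ii)}. Moreover, $\phi_*\Theta_X=\cF^*$.
\end{proposition}
\begin{proof}
By \eqref{van}, \eqref{leray} and $H^1(E(5))=0$, the cohomology of $\phi^*\cO(5)$ in degrees $0,1,2$ is $0$, $H^0(E(5))$ and $H^0(\Lambda^2E\otimes\cO(5))$. Thus \eqref{logforms} gives an exact sequence
\begin{multline*}
 0\to H^0(X,\Omega^1_X(\log D))\to H^0(\cF)\xrightarrow{\pm\theta}H^0(E(5))\to H^1(X,\Omega^1_X(\log D))\\
 \to H^1(X,\phi^*\cF)\to H^0(\Lambda^2E\otimes\cO(5)).
\end{multline*}
The first group vanishes by Lemma~\ref{theta}, so $h^{1,0}=0$. Restriction to the smooth fibers shows that the last map is, up to sign, the surjection onto $H^0(\cF\otimes E)$ in \eqref{leray} followed by the map in \eqref{defk}. Its kernel therefore has dimension $h^1(\cF)+k$. Now $\chi(\cF)=\chi(\cH)-\chi(E)=2-q$, and $h^0(E(5))=q$ by Lemma~\ref{numbers}. Hence
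\[
 h^1(X,\Omega^1_X(\log D))=q-\chi(\cF)+k=2q-2+k .
\]
In the residue sequence
\[
 0\longrightarrow\Omega_X^1\longrightarrow\Omega^1_X(\log D)\longrightarrow\iota_*\cO_{\widetilde D}\longrightarrow0,
\]
the last sheaf has $h^0=1$ and $h^1=0$. It follows that $h^{1,1}=2q-1+k$.

A holomorphic vector field on the preimage of an open subset of $B$ projects, over $B'$, to a vector field on the base with zero Kodaira--Spencer class. This projection vanishes by Lemma~\ref{theta}. Hence $\phi_*\Theta_X=\cF^*$. Since $\Omega_X^2=\Theta_X\otimes K_X$, formula \eqref{canonical} gives
\[
 H^0(X,\Omega_X^2)=H^0(\cF^*(-7-e))=H^0(\cF(-7))\subset H^0(\cH(-7))=0 .
\]
By Serre duality, $h^{1,3}=h^{2,0}=0$. Finally, the Euler number of $S^6$ is $2=2\chi(\cO_X)-2\chi(\Omega_X^1)$, and $\chi(\cO_X)=0$. So $\chi(\Omega^1_X)=-1$, which gives $h^{1,2}=h^{1,1}-1$.
\end{proof}

\subsection{The remaining integer}
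Let $\omega$ be a local generator of $\Lambda^2\cF$. Wedge product identifies $\cF\otimes E$ with $\omega^\perp/\CC\omega$, where $\omega^\perp\subset\Lambda^2\cH$ is the annihilator of $\omega$. For a section $u$ of $\cF$ we have $\omega\wedge u=0$, and hence $\omega\wedge\nabla u=-\nabla\omega\wedge u$. Therefore
\begin{align}\label{Kalt}
 \cK(\cF)=\{\eta\in H^0(\cF\otimes E):\eta\wedge\nabla\omega=0\}.
\end{align}
Suppose that $\cF$ is Lagrangian. Differentiating $\xi\wedge\omega=0$ shows that $\xi$ defines an element of $\cK(\cF)$. This element is nonzero, because $\xi$ is not decomposable.

\begin{lemma}\label{kzero}
The bundle $\cF_0$ is Lagrangian, and $\cK(\cF_0)=\CC\xi$.
\end{lemma}
\begin{proof}
The image of $\xi$ in $\Lambda^2E_0=\cO(-1)$ vanishes, which is the first claim. By Proposition~\ref{rigid} and \eqref{van}, $h^0(\cF_0\otimes E_0)=2$. Let $s$ be a nonzero section of $\cF_0$. If $\theta(s)\wedge\psi=0$, then $\theta(s)$ is a section of the subbundle $\psi\otimes\cO(5)$, so $\theta(s)=0$. This contradicts Lemma~\ref{theta}. Thus $s\otimes\psi\notin\cK(\cF_0)$.
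\end{proof}

\begin{lemma}\label{semicont}
Let $\cF_\eps$ be obtained from $\cF$ by attaching the conic \eqref{conic} at $p$, as in Proposition~\ref{tooth}. For small $\eps\neq0$,
\[
 k(\cF_\eps)\leq\dim\{\eta\in\cK(\cF):\eta(p)\wedge\varkappa=0\}.
\]
\end{lemma}
\begin{proof}
Along $c$, the tensor product of the tautological and quotient bundles is trivial. Let $\eta_1(u),\dots,\eta_4(u)$ be a global frame, and put $M=\exp(x_1)A$. By \eqref{glued}, a section of $\cF_\eps\otimes(\cH/\cF_\eps)$ has the form
\[
 \exp(x_0)\,\eta^0\ \text{ on }U_0,\qquad M\sum_la_l(w)\,\eta_l(\eps w^{-j})\ \text{ on }U_1,
\]
where $\eta^0$ is a section of $\cF\otimes E$ and the $a_l$ are holomorphic functions. For $\eps=0$ the same formulas describe the sections of $\cF\otimes E$. The transition matrices between $\eta^0$ and $(a_l)$ converge uniformly as $\eps\to0$. We can therefore use Montel's theorem, as in the usual proof of semicontinuity. Any sequence of $d$-dimensional subspaces of $\cK(\cF_\eps)$, with $\eps\to0$, has a subsequence converging to a $d$-dimensional subspace of $H^0(\cF\otimes E)$. Here convergence means locally uniform convergence of $\eta^0$ and the $a_l$.

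Let $\eta$ lie in the limit. It satisfies the equation in \eqref{Kalt} on $U_0$, and hence everywhere. On $U_1\setminus\{p\}$, the line $\Lambda^2\cF_\eps$ is generated by $\omega_\eps=M\omega_c(u)$, where $u=\eps w^{-j}$ and $M$ acts on $\Lambda^2\cH$. We have
\[
 w\,\partial_w\omega_\eps=w(\partial_wM)\,\omega_c(u)-ju\,M\omega_c'(u).
\]
Fix $u\neq0$ and let $\eps\to0$. Then $w\to0$, $M\to I$ and $w\,\partial_wM\to0$. So the equation in \eqref{Kalt} for $\cF_\eps$ gives $\sum_la_l(0)\eta_l(u)\wedge\omega_c'(u)=0$ in the limit. Now let $u\to0$. By \eqref{plucker}, we obtain $\eta(p)\wedge\varkappa=0$.
\end{proof}

\begin{proposition}\label{kvalues}
For each value $e\ne-1$ in Proposition~\ref{exist}, there is an admissible subbundle with $k=0$, and one with $k=1$.
\end{proposition}
\begin{proof}
Let $\cF$ be admissible and Lagrangian, and let $p\neq\infty$. On the torus defined by $\cF(p)$, the class $\xi$ is real of type $(1,1)$. Its square is negative, since the orientation does not depend on $\cF$. So in a suitable basis of $\cF(p)$,
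\[
 \xi=i(\lambda_1v_1\wedge\bar v_1+\lambda_2v_2\wedge\bar v_2),\qquad\lambda_1,\lambda_2\in\RR,\quad\lambda_1\lambda_2<0 .
\]
At $p_n$ an eigenbasis of $\rho$ has this property, because $\xi$ is $\rho$-invariant. Now $\xi\wedge\varkappa=0$ exactly when $\lambda_1+\lambda_2=0$. By rescaling $v_1$ we can make this hold or fail, as we wish.

In the proof of Proposition~\ref{exist}, choose the first conic with $\xi\wedge\varkappa\ne0$. Lemmas~\ref{kzero} and~\ref{semicont} then give $k=0$ after the first step, and after each later step.

Alternatively, choose every conic with $\xi\wedge\varkappa=0$. By \eqref{plucker} such a conic consists of Lagrangian planes, so we can use case (c) of Proposition~\ref{tooth} at each step. The resulting subbundle is Lagrangian, whence $k\geq1$. The two lemmas give $k\leq1$.
\end{proof}

\section{The splitting types}\label{s:split}

\subsection{Unbalanced teeth}
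Let $V=\RR^4\otimes\CC$. A rational curve of admissible flags $W\subset G\subset V$ has a \emph{bidegree} $(\deg V/G,\ \deg G/W)$. A twistor conic has a lift of bidegree $(1,1)$, given by a summand of its quotient bundle. Fixing $W$ and letting $G$ vary gives bidegree $(1,-1)$.

We need curves whose second degree is much larger than the first. We start from a curve of planes which is inadmissible only at the $n^2$ zeros of a harmonic polynomial of Wilmshurst's kind \cite{Wilmshurst}. We then remove each zero by inserting a pole. Perturbations of harmonic functions by poles, used there to create zeros, are studied in \cite{SLL}.

\begin{proposition}\label{unbalanced}
For every $n\geq2$ there is a rational curve of admissible flags of bidegree $(3n-1,\,n^2+1)$.
\end{proposition}
\begin{proof}
Identify $\RR^4$ with $\CC^2$, with coordinates $z,y$. Then $z,y,\bar z,\bar y$ is a basis of $V^*$. Two linear forms cut out an admissible plane exactly when they have no common zero $(z,y)\neq0$ in $\CC^2$.

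Choose $t_0\in\CC$ such that $t_0^n$ is neither real nor imaginary, and put
\[
 g=2t^n-(t-t_0)^n,\qquad h=2t^n+(t-t_0)^n .
\]
Then $h-\bar g=4i\im t^n+2\re(t-t_0)^n$. Its zeros are the intersection points of $n$ lines through $0$ with $n$ lines through $t_0$. No two of these lines are parallel, and none contains both $0$ and $t_0$. So there are exactly $n^2$ zeros, and they are nondegenerate; that is, $|g'|\ne|h'|$ at each of them. Also, $g'$ and $h'$ have no common zero.

For $\delta>0$ put $\gamma=1-\delta t^{2n}$, and consider
\[
 L_1=z+gy,\qquad L_2=\gamma\bar z+h\bar y,\qquad P=g'L_1+h'L_2 .
\]
We regard these as sections of $V^*\otimes\cO_{\PP^1}(d)$ with $d=n$, $2n$ and $3n-1$, respectively. At $t=\infty$ they are nonzero multiples of $y$, $\bar z$ and $\bar z$, so the plane $L_1=L_2=0$ is admissible there. At finite $t$ it is admissible unless $h-\gamma\bar g=0$. For large $|t|$, the function
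\[
 \frac{h-\gamma\bar g}{t^n}=\frac h{t^n}-\frac{\bar g}{t^n}+\delta|t|^{2n}\,\overline{g/t^n}
\]
has positive real part for all $\delta\geq0$, because $h/t^n\to3$ and $g/t^n\to1$. Hence, for small $\delta$, the function $h-\gamma\bar g$ has exactly $n^2$ zeros $t_1,\dots,t_{n^2}$, and they are close to those of $h-\bar g$. Put $\tilde h=h/\gamma$. We fix $\delta$ so small that at each $t_j$ we have $\gamma\ne0$, and the two numbers $|\tilde h'|$ and $|\gamma h'|$ are either both larger or both smaller than $|g'|$.

Let $S=\sum_jm_j/(t-t_j)$, where each $m_j$ is a nonzero multiple of $y$ or of $\bar y$, to be chosen below. For $\eps>0$ define a plane $W(t)\subset\ker P(t)$ by
\begin{align}\label{system}
 L_1+\eps h'S=0,\qquad L_2-\eps g'S=0 .
\end{align}
The added terms are $O(t^{n-2})$ at infinity. So the two forms are still sections of the same bundles, holomorphic away from the $t_j$. We claim that $W$ extends admissibly over a disk about $t_j$ whose radius does not depend on $\eps$.

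Suppose first that $|\tilde h'|$ and $|\gamma h'|$ exceed $|g'|$ at $t_j$. Put $\lambda=g'/(\gamma h')$ and $Q=h'S$, so that $|\lambda(t_j)|<1$. Near $t_j$ the system \eqref{system} reads
\begin{align}\label{local}
 z+gy=-\eps Q,\qquad\bar z+\tilde h\bar y=\eps\lambda Q .
\end{align}
Subtracting the conjugate of the first equation from the second gives
\[
 (\tilde h-\bar g)\bar y=\eps(\lambda Q+\overline Q).
\]
Write $s=t-t_j$, $c_1=g'(t_j)$ and $c_2=\tilde h'(t_j)$. Then $\tilde h-\bar g=c_2s-\bar c_1\bar s+O(|s|^2)$. Choose $m_j=-\bar c_2y/h'(t_j)$, so that $Q=-\bar c_2y/s+O(|y|)$. The last equation becomes
\[
 c_2s\Bigl(1+\frac\eps{|s|^2}\Bigr)\bar y
 =\bar c_1\bar s\bar y-\frac{\eps\lambda(t_j)\bar c_2}{s}\,y+O\bigl((|s|^2+\eps)|y|\bigr),
\]
with an implied constant independent of $\eps$. Put $N=(|s|+\eps/|s|)|y|$. The left side has modulus $|c_2|N$. The right side has modulus at most
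\[
 \bigl(\max\{|c_1|,|\lambda(t_j)c_2|\}+O(|s|)\bigr)N .
\]
The maximum is less than $|c_2|$. So on a punctured disk independent of $\eps$, every solution has $y=0$, and then $z=0$. On the full disk, $W$ is cut out by $P$ and $s(L_1+\eps Q)$. At $s=0$ these equations say that $y=0$ and $\bar z+\lambda(t_j)z=0$, so again $z=0$. This proves the claim in the first case.

In the other case, put $\lambda=\gamma h'/g'$ and $Q=-g'S/\gamma$. Then \eqref{system} takes the form \eqref{local} with $(z,y,g,\tilde h)$ replaced by $(\bar z,\bar y,\tilde h,g)$. The same argument applies, and $m_j$ is now a multiple of $\bar y$.

The complement of the disks is compact, and \eqref{system} is admissible on it for $\eps=0$. Hence $W$ is admissible on all of $\PP^1$ for small $\eps$. The wedge product of the two forms in \eqref{system} is $L_1\wedge L_2+\eps\,S\wedge P$. This is a meromorphic section of $\Lambda^2V^*\otimes\cO_{\PP^1}(3n)$ with $n^2$ simple poles and no zeros. So $\deg V/W=n^2+3n$. The form $P$ vanishes nowhere, so $G=\ker P$ has $\deg V/G=3n-1$. Therefore $\deg G/W=n^2+1$.
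\end{proof}

\subsection{Proof of Theorem~\ref{t:split}}
To a flag of subbundles $\cF\subset\cG\subset\cH$ with $\cF$ admissible, assign the pair
\[
 (a,b)=\bigl(\deg\pi_*(\cH/\cG),\ \deg\pi_*(\cG/\cF)\bigr).
\]
Let $\mathcal P\subset\ZZ^2$ be the set of all such pairs. If $a\leq b$, the sequence
\[
 0\longrightarrow\cO_B(b)\longrightarrow\pi_*E\longrightarrow\cO_B(a)\longrightarrow0
\]
splits. By Proposition~\ref{realize} and \eqref{irreg}, the pair then occurs as a splitting type.

The sequence \eqref{psi}, for $e=-1$ and for $e=7$, shows that $(-1,0)$ and $(0,0)$ lie in $\mathcal P$. An admissible flag in $V$ amounts to a complex structure on $\RR^4\simeq V/W$ together with a complex line. The group $\mathrm{GL}_4(\RR)$ acts transitively on these. So any rational curve of admissible flags can be moved to pass through a given admissible flag. Attach it at an ordinary point, using case (b) of Proposition~\ref{tooth} with $j=1$. By \eqref{degchange} and \eqref{push}, this adds its bidegree to $(a,b)$. Thus $\mathcal P$ is stable under addition of
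\[
 (1,1),\qquad(1,-1),\qquad(3n-1,n^2+1)\quad(n\geq2).
\]
In particular, it contains $(b,b)$ and $(b-1,b)$ for all $b\geq0$.

Now suppose that $d=b-a\geq1$ and $a\geq4\sqrt d+7$. Let $n\geq3$ be minimal with $(n-1)(n-2)\geq d$. Then $d\geq n^2-5n+7>(n-5/2)^2$. Hence $a\geq4n-3$, and $a+b=2a+d>n^2+3n$. Take the one of $(-1,0)$ and $(0,0)$ whose sum has the parity of $a+b$, and add $(3n-1,n^2+1)$ to it. The result $(a_1,b_1)\in\mathcal P$ satisfies
\[
 a_1+b_1\leq a+b,\qquad b_1-a_1\geq b-a,\qquad a_1+b_1\equiv a+b\pmod2 .
\]
So $(a,b)$ is obtained from $(a_1,b_1)$ by adding nonnegative integer multiples of $(1,1)$ and $(1,-1)$. This proves (i).

For (ii), suppose that $\pi_*E=\cO_B(a)\oplus\cO_B(b)$. The second summand determines a line subbundle $L\subset E$ with $\pi_*L=\cO_B(b)$. Then $E/L\simeq\cO(j)$ with $\br j=a$. For given $a$ there are finitely many such $j$, so we may fix $j$.

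In the finite-dimensional space $\Hom(\cH,\cO(j))$, let $\mathcal U$ be the open set of maps $P$ which are surjective on every fiber of $\cR$. For $P\in\mathcal U$, the kernel of $P|_\cR$ is a continuous oriented real two-plane bundle on $\cB$. Its orbifold Euler number is locally constant in $P$. Since $\cR\to E$ is an oriented isomorphism, the projection $\cH\to E/L$ lies in $\mathcal U$, and its kernel on $\cR$ is isomorphic to $L$. So $\deg L$, and hence $b$, is determined by a connected component of $\mathcal U$.

It remains to see that $\mathcal U$ has finitely many components. Cover $\cB$ by finitely many closed disks in charts. On each disk, the elements of a basis of $\Hom(\cH,\cO(j))$ are given by restricted analytic functions. So is a frame of $\cR$, except at $\infty$, where the frame \eqref{realframe} also involves $\log|t|$. Hence $\mathcal U$ is definable in $\RR_{\mathrm{an},\exp}$. This structure is o-minimal \cite{DM}, so its definable sets have finitely many connected components. \qed

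\section{Applications}\label{s:app}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:all}}
Let $f:X\to B$ have type $(3,4,\infty)$. By Lemma~\ref{family} and Proposition~\ref{kuranishi}, the germ $\Def(X)$ is smooth, its dimension is given by \eqref{dim}, and all its members are fibrations of the same type. The Hodge numbers are given by \eqref{gray}, \eqref{irreg} and Proposition~\ref{diamond}.

Viaclovsky's construction does not change the Hodge planes at the centers of the $w$-disks \cite[proof of Proposition~6.2]{Combs}. So $X_m$ has the same stabilizer characters as $X_0$, which means that $e\equiv-1\pmod{12}$. As $q=2m+1$, formula \eqref{dim} gives $\dim\Def(X_m)=8m+1$.

Since $e\geq-1$, formula \eqref{canonical} shows that all plurigenera of $X$ vanish. For the algebraic reduction we argue as in \cite[Proposition~9.2]{Combs}. A divisor dominating $B$ would cut out a nonzero effective divisor on a general fiber. Its class would vanish because $H^2(X,\ZZ)=0$, and this is impossible on a torus. So a meromorphic function on $X$ has its poles in finitely many fibers, and by the projection formula it comes from $B$.

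Finally, apply Proposition~\ref{realize} to the subbundles of Proposition~\ref{exist}. By Lemma~\ref{numbers}, for every $m\geq0$ we obtain fibrations with the following invariants.
\[
\begin{array}{c|c|c|c}
 \text{orbifold tooth}&e&q=h^{0,1}&\dim\Def\\ \hline
 \text{none}&24m-1&2m+1&4q-3\\
 \text{at }p_3&24m+7&2m+2&4q-4\\
 \text{at }p_4&24m+17&2m+2&4q-2
\end{array}
\]
This proves Theorem~\ref{t:main}. The last sentence of Theorem~\ref{t:all} follows from Proposition~\ref{kvalues}. \qed

\subsection{Proof of Corollary~\ref{cpthree}}
For $q=0$ take the standard structure. For $q\geq1$ take $X$ from the first or third row of the table, and let $\widehat X$ be its blow-up at a triple point $x$ of the hexagonal fiber. As recalled in \cite[Subsection~9.5]{Combs}, $\widehat X$ is diffeomorphic to $\PP^3$, it has the same $h^{0,1}$ as $X$, and
\[
 \dim\Def(\widehat X)=\dim\Def(X)+3-r_x,
\]
where $r_x$ is the rank of the evaluation map $H^0(X,\Theta_X)\to T_xX$. By Proposition~\ref{diamond}, every global vector field is tangent to the three branches of $D$ through $x$. So $r_x=0$. Also,
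\[
 h^1(\widehat X,\Theta_{\widehat X})=h^1(X,\Theta_X\otimes\mathfrak m_x)=h^1(X,\Theta_X)+3,
\]
where $\mathfrak m_x$ is the ideal sheaf of $x$. Hence $\Def(\widehat X)$ is smooth of dimension $\dim\Def(X)+3$. \qed

\section{Questions}\label{s:questions}
We have not settled the following points.
\begin{enumerate}
\item \emph{The largest splitting gap.} By Theorem~\ref{t:split}, the largest $b$ occurring with a given $a$ is finite, and for $a\geq7$ it is at least $a+\lfloor(a-7)^2/16\rfloor$. Is it $O(a^2)$? For curves in a fixed vector space, the Euler number used in our proof is essentially Ekholm's shade number \cite{Ekholm}, which has a quadratic bound by B\'ezout's theorem. That argument does not apply to the transcendental subbundle $\cR$.
\item \emph{The middle Hodge numbers.} Can a fibration of type $(3,4,\infty)$ have $k\geq2$? Does the inequality $h^{1,1}\geq2h^{0,1}-1$ hold for every complex structure on $S^6$?
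\end{enumerate}

\end{document}
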